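\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{times}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}{Definition}[section]
\newcommand\C{{\mathbb{C}}}
\newcommand\R{{\mathbb{R}}}

\begin{document}

\title{A Divide-and-conquer Proof of the Cohn--Umans Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cohn and Umans proved that if a finite group with character degrees
$\{d_i\}$ realizes $\langle n,m,p\rangle$, then the exponent $\omega$
of matrix multiplication satisfies
$(nmp)^{\omega/3}\le\sum_i d_i^\omega$. We derive this inequality from
the definition of $\omega$ by one short induction. The proof does not
use tensor rank or any theorem of algebraic complexity. Its only
outside ingredient is the decomposition of the group algebra that
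defines the $d_i$. We also reprove their result that groups of order
$q^{2+o(1)}$ can support $q\times q$ matrix multiplication, by summing
a single quadratic identity.
\end{abstract}

\section{Introduction}

In 1969 Strassen \cite{S69} found that block recursion multiplies
$N\times N$ matrices in fewer than cubically many operations. The
infimum $\omega$ of the achievable exponents is still unknown, although
a recent preprint \cite{O} brings the upper bound down to $9/4$. Cohn
and Umans \cite{CU} connected $\omega$ with finite groups. Their main
theorem \cite[Theorem~4.1]{CU} says that if $G$ has subsets of sizes
$n$, $m$, and $p$ with the triple product property, then
\begin{equation}\label{eq:main}
(nmp)^{\omega/3}\le\sum_i d_i^{\omega},
\end{equation}
where the $d_i$ are the character degrees of $G$. This inequality
underlies the algorithms of \cite{CKSU} and the later work on the
group-theoretic approach.

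The original proof passes from operation counts to tensor rank and
back, through Propositions~15.1 and~15.5 of \cite{BCS}. In between, it
estimates the rank of arbitrarily high tensor powers of the group
algebra and takes two limits. One can shorten the text by quoting
Strassen's theory of the asymptotic spectrum \cite{S88} or Romani's
form of the asymptotic sum inequality \cite{R}, but those results are
harder than \eqref{eq:main}. In this paper:
\begin{itemize}
\item We prove \eqref{eq:main}, for all finite groups and all $n,m,p$,
by counting operations. The conversion of arbitrary algorithms into
bilinear ones disappears, as does the passage to high tensor powers.

\item We give a proof without induction that the triangle construction
of \cite[Theorem~3.3]{CU} has the triple product property. This is the
construction that yields groups of order $q^{2+o(1)}$ supporting
$q\times q$ matrix multiplication.
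\end{itemize}

We claim no novelty for the recursive algorithm that we analyze. Its
embedding step is due to Cohn and Umans, and the recursion is described
informally in \cite{CU,CKSU} (see also \cite{V} for an exposition of
the approach). Reducing rectangular to square multiplication by cyclic
shifts is classical, and so are recurrences with subproblems of unequal
sizes \cite{AB}. The closest work we know is that of Kauers, Moosbauer,
and Wood \cite[Section~4]{KMW}, who analyze this kind of recursion for
general decompositions into rectangular matrix products. They reach the
critical exponent exactly. Doing so takes several side conditions, a
rounding lemma, and an induction in three parameters with a quadratic
correction term. Our point is that \eqref{eq:main} requires none of
these. If it failed, there would be room to spare in the exponent, and
one strict inequality would then take care of termination, rounding,
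and overhead together.

\subsection{Analogy with Strassen's algorithm}

Let $M(N)$ be the cost of multiplying $N\times N$ matrices. Strassen's
identities give $M(2k)\le 7M(k)+18k^2$. Hence $M(N)=O(N^\tau)$ whenever
$7<2^\tau$, and so $2^\omega\le7$. A group replaces the seven
subproblems of size $k$ with one subproblem of size $d_ik$ for each
character degree. We show that the same deduction goes through.

\subsection{Outline}

Section~\ref{section:realizing} obtains the recurrence, and
Section~\ref{section:bound} deduces \eqref{eq:main} from it.
Section~\ref{section:triangle}, which is independent of that proof,
treats the triangle construction. Section~\ref{section:conclusions}
contains some remarks on the argument.

\subsection{Preliminaries}

Precisely, $M(N)$ is the least number of additions, subtractions, and
multiplications in a straight-line program with complex constants that
computes the product of two $N\times N$ matrices, and
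\[
\omega=\inf\{\tau : M(N)=O(N^\tau)\}.
\]
Padding with zeros shows that $M$ is nondecreasing. Each of the $N^2$
outputs needs an operation of its own, so $\omega\ge2$.

From representation theory we take Wedderburn's decomposition (see
\cite{JL}): for a finite group $G$ with character degrees $\{d_i\}$,
there is an isomorphism of algebras
\begin{equation}\label{eq:wedderburn}
\C[G]\cong\prod_i\C^{d_i\times d_i}.
\end{equation}
Comparing dimensions gives $|G|=\sum_i d_i^2$. Since
$\C[G^3]=\C[G]\otimes\C[G]\otimes\C[G]$, the character degrees of $G^3$
are the products $d_id_jd_\ell$, one for each triple $(i,j,\ell)$.

\section{Realizing block multiplication via groups}
\label{section:realizing}

In this section we turn three subsets of a group into a recurrence
for $M$. The definition and the two constructions below come from
\cite[Section~2]{CU}; we prove everything that we use.

\begin{definition}
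Nonempty subsets $S,T,U$ of a group $G$ have the \emph{triple product
property} if, for $s,s'\in S$, $t,t'\in T$, and $u,u'\in U$,
\[
(ss'^{-1})(tt'^{-1})(uu'^{-1})=1
\quad\text{implies}\quad s=s',\ t=t',\ u=u'.
\]
In that case $G$ \emph{realizes} $\langle |S|,|T|,|U|\rangle$.
\end{definition}

\begin{lemma}\label{lemma:recurrence}
Let $G$ be a finite group with character degrees $\{d_i\}$ that
realizes $\langle q,q,q\rangle$. Then $q^2\le|G|$, and there is a
constant $c\ge0$ such that for every $k\ge1$,
\[
M(qk)\le\sum_i M(d_ik)+ck^2.
\]
\end{lemma}

\begin{proof}
Let $S,T,U$ be the three subsets. By the triple product property,
\begin{equation}\label{eq:tpp}
(s'^{-1}t)(t'^{-1}u')=s^{-1}u
\quad\text{iff}\quad s'=s,\ t'=t,\ u'=u.
\end{equation}
Taking $t=t'$ shows that the $q^2$ elements $s^{-1}u$ are distinct, so
$q^2\le|G|$.

Cut two $qk\times qk$ matrices $A$ and $B$ into blocks $A_{st}$ and
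$B_{tu}$ in the ring $R=\C^{k\times k}$, and form
\[
\bar A=\sum_{s,t}A_{st}\,s^{-1}t
\qquad\text{and}\qquad
\bar B=\sum_{t,u}B_{tu}\,t^{-1}u
\]
in $R[G]=\C[G]\otimes R$. By \eqref{eq:tpp}, the coefficient of
$s^{-1}u$ in $\bar A\bar B$ is $\sum_tA_{st}B_{tu}$, which is the
$(s,u)$ block of $AB$. Tensoring \eqref{eq:wedderburn} with $R$ gives
\[
R[G]\cong\prod_i\C^{d_ik\times d_ik},
\]
so we can find $\bar A\bar B$ by performing one matrix multiplication
of each size $d_ik$. All the remaining work, including the isomorphism
and its inverse, consists of forming linear combinations of
$k\times k$ blocks. The number and length of these combinations do not
depend on $k$, so they cost $O(k^2)$ operations.
\end{proof}

\begin{lemma}\label{lemma:cube}
If $G$ realizes $\langle n,m,p\rangle$, then $G^3$ realizes
$\langle nmp,nmp,nmp\rangle$.
\end{lemma}

\begin{proof}
In any group, $xyz=1$ iff $yzx=1$. Thus if $(S,T,U)$ has the triple
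product property, so do $(T,U,S)$ and $(U,S,T)$. These three statements
are the three coordinates of the triple product property for
$S\times T\times U$, $T\times U\times S$, and $U\times S\times T$.
\end{proof}

\section{Relating the character degrees to $\omega$}
\label{section:bound}

Cohn and Umans state their theorem in terms of the
\emph{pseudo-exponent} $\alpha(G)$. This is the least value of
$3\log|G|/\log nmp$ over the triples with $nmp>1$ that $G$ realizes,
or $3$ if $G$ is trivial.

\begin{theorem}[Cohn and Umans]\label{theorem:main}
If a finite group $G$ with character degrees $\{d_i\}$ realizes
$\langle n,m,p\rangle$, then
\[
(nmp)^{\omega/3}\le\sum_i d_i^\omega.
\]
In particular, $|G|^{\omega/\alpha(G)}\le\sum_i d_i^\omega$.
\end{theorem}

The idea is that a violation at $\omega$ would persist at a slightly
smaller exponent, and the recurrence would then achieve that exponent.

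\begin{proof}
First let $n=m=p=q$, and suppose that $\sum_i d_i^\omega<q^\omega$.
Because $\sum_i d_i^2=|G|\ge q^2$, we must have $\omega>2$. By
continuity there is a $\tau$ with $2<\tau<\omega$ and
$\sum_i d_i^\tau<q^\tau$.

Write $k=\lceil N/q\rceil$, and let $c$ be as in
Lemma~\ref{lemma:recurrence}. There is an $N_0$ such that
\begin{equation}\label{eq:slack}
\sum_i(d_ik)^\tau+ck^2<N^\tau\qquad\text{for all }N\ge N_0,
\end{equation}
since the ratio of the two sides tends to $\sum_i d_i^\tau/q^\tau<1$.
Choose $K\ge1$ so that $M(N)\le KN^\tau$ for $N<N_0$. This bound
extends to all $N$ by induction: for $N\ge N_0$, inequality
\eqref{eq:slack} forces $d_ik<N$ for each $i$, and so
\[
M(N)\le M(qk)\le\sum_iM(d_ik)+ck^2
\le K\sum_i(d_ik)^\tau+ck^2\le KN^\tau.
\]
Hence $\omega\le\tau$, a contradiction.

For general $n,m,p$, Lemma~\ref{lemma:cube} lets us apply the square
case to $G^3$, which yields
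\[
(nmp)^\omega\le\sum_{i,j,\ell}(d_id_jd_\ell)^\omega
=\Bigl(\sum_i d_i^\omega\Bigr)^3.
\]
For the last assertion, choose a realized triple with
$nmp=|G|^{3/\alpha(G)}$.
\end{proof}

\section{Pseudo-exponents approaching $2$}
\label{section:triangle}

We now turn to the symmetric groups. Cohn and Umans verify the triple
product property for their three subgroups by a lexicographic induction
on the points of a triangle. A sum of squares does the same job for any
finite planar set, including the hexagons of \cite{BCCGU}. The square
that appears is the one Strassen \cite{S87} used to degenerate matrix
multiplication to a diagonal tensor.

\begin{lemma}\label{lemma:plane}
Let $X\subset\R^3$ be a finite set on which $x_1+x_2+x_3$ is constant,
and let $H_i$ be the group of permutations of $X$ that preserve the
coordinate $x_i$. Then $H_1,H_2,H_3$ have the triple product property.
\end{lemma}

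\begin{proof}
As the $H_i$ are subgroups, we must show that $h_1h_2h_3=1$ with
$h_i\in H_i$ forces $h_1=h_2=h_3=1$. Given $x\in X$, put $y=h_3x$ and
$z=h_2y$, so that $h_1z=x$. Then for some $\delta=\delta(x)$,
\[
y=(x_1+\delta,\;x_2-\delta,\;x_3)
\qquad\text{and}\qquad
z=(x_1,\;x_2-\delta,\;x_3+\delta),
\]
and therefore
\[
\delta^2=(y_1^2-x_1^2)+2(z_1z_2-x_1x_2).
\]
Sum over $x\in X$. Both $x\mapsto y$ and $x\mapsto z$ permute $X$, so
the right side sums to zero. Thus $\delta=0$ and $x=y=z$ for every $x$.
\end{proof}

\begin{theorem}[Cohn and Umans]
As $n\to\infty$,
\[
\alpha(S_{n(n+1)/2})\le
2+\frac{2-\log2}{\log n}+O\bigl((\log n)^{-2}\bigr).
\]
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lemma:plane} to the $n(n+1)/2$ triples of nonnegative
integers with sum $n-1$. The level sets of each coordinate have sizes
$1,\dots,n$, so $G=S_{n(n+1)/2}$ realizes $\langle q,q,q\rangle$ with
$q=\prod_{j=1}^n j!$. From $\log j!=j\log j-j+O(\log 2j)$ we get
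\begin{align*}
\log|G|&=\tfrac12n^2(2\log n-1-\log2)+O(n\log n),\\
\log q&=\tfrac12n^2\bigl(\log n-\tfrac32\bigr)+O(n\log n).
\end{align*}
It follows that
\[
\alpha(G)\le\frac{\log|G|}{\log q}
=2+\frac{2-\log2}{\log n-3/2}+O(1/n).\qedhere
\]
\end{proof}

\section{Concluding comments}\label{section:conclusions}

\subsection{What has been removed}

The proof in \cite{CU} rests on two facts about rank. One says that the
rank of $\langle n,m,p\rangle$ is at least $(nmp)^{\omega/3}$; it is
itself proved by symmetrizing and then recursing on blocks. The other
says that the rank of $\langle k,k,k\rangle$ is
$O(k^{\omega+\varepsilon})$; it requires extracting a bilinear
algorithm from an arbitrary one. Sections~\ref{section:realizing}
and~\ref{section:bound} symmetrize once and recurse once, directly on
the group algebra. Apart from the embedding, which both proofs share,
our whole argument thus corresponds to the first fact alone. Nothing
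takes the place of the second fact or of the tensor power argument.

\subsection{Extensions}

\paragraph{Explicit algorithms.}
The induction never calls on an unspecified fast algorithm. Given any
$\tau>2$ with $\sum_i d_i^\tau<(nmp)^{\tau/3}$, one can run the
reduction of Lemma~\ref{lemma:recurrence} for $G^3$ on sizes
$N\ge N_0$ and the schoolbook method below $N_0$. The same induction
bounds the cost of this algorithm by $O(N^\tau)$.

\paragraph{Other models and fields.}
The proof uses only that $\omega\ge2$ and that the algorithm just
described implies $\omega\le\tau$. It therefore also applies if
divisions are allowed in the definition of $\omega$. It holds as well
over any algebraically closed field whose characteristic does not
divide $|G|$, since \eqref{eq:wedderburn} remains valid there.

\end{document}
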